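\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[A short proof of the ergodic theorem for BBM]
{A short proof of the ergodic theorem for the extremal process of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arguin, Bovier, and Kistler showed that, for almost every realization of branching Brownian
motion, the time-averaged law of the particles near the maximum converges to a Poisson cluster
process. A short proof is given here. The system at time $t$ is conditioned on its history up to
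the late time $t-t^{7/8}$. Decorrelation in time is then automatic, and the conditional
expectation is handled by one second moment computation with a straight barrier. The convergence
in law of the extremal process serves only to identify a constant. The argument uses no
localization of paths, no genealogy of extremal particles, and no tail estimate for the KPP
equation.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Consider a branching Brownian motion (BBM) on $\R$, started from one particle at the origin and
defined on $(\Omega,\F,\PP)$, with natural filtration $(\F_t)_{t\ge0}$. Particles move as
independent standard Brownian motions. At rate one, each is replaced by $k\ge1$ particles with
probability $p_k$, where
\[
\sum_{k\ge1}p_k=1,\qquad \sum_{k\ge1}kp_k=2,\qquad K\equiv\sum_{k\ge1}k(k-1)p_k<\infty .
\]
We write $\Sigma(t)$ for the set of particles alive at time $t$. For $v\in\Sigma(t)$ and $s\le t$,
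$x_v(s)$ is the position at time $s$ of $v$ or of its ancestor.

By the work of Bramson \cite{bramson}, the maximum lies at a distance of order one from
\[
m(t)=\sqrt2\,t-\frac{3}{2\sqrt2}\log t .
\]
Its fluctuations involve the two martingales
\[
Y(t)\equiv\sum_{v\in\Sigma(t)}e^{-\sqrt2(\sqrt2t-x_v(t))},\qquad
Z(t)\equiv\sum_{v\in\Sigma(t)}\big(\sqrt2t-x_v(t)\big)e^{-\sqrt2(\sqrt2t-x_v(t))} .
\]
Lalley and Sellke \cite{lalley_sellke} proved that
\begin{equation}\label{eqn: martingales}
Y(t)\to0\quad\text{and}\quad Z(t)\to Z\in(0,\infty)\qquad\PP\text{-a.s.}
\end{equation}
(see \cite{kyprianou,yang_ren} for general offspring laws), and that for a constant $C_{\max}>0$,
\begin{equation}\label{eqn: max}
\lim_{t\to\infty}\PP\Big(\max_{v\in\Sigma(t)}x_v(t)-m(t)\le x\Big)
=\E\Big[\exp\big(-C_{\max}Ze^{-\sqrt2x}\big)\Big],\qquad x\in\R .
\end{equation}

This paper is about the time-averages of the \emph{extremal process}
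\[
\mathcal E_t\equiv\sum_{v\in\Sigma(t)}\delta_{x_v(t)-m(t)}
\]
along a single realization. We write $\mu(f)$ for $\int f\,\dd\mu$, $\mathcal C_c^+(\R)$ for the
non-negative continuous functions of compact support, and
$\langle X_t\rangle_T\equiv\frac1T\int_0^TX_t\,\dd t$.

The limit is built from the \emph{cluster process} $\mathcal D$ of \cite{abk_extremal}. This is the
limit in law of the particles at time $t$ seen from their maximum, given that this maximum exceeds
$\sqrt2t$. All we use about $\mathcal D$ is that it is a locally finite point process on
$(-\infty,0]$. For $z>0$, let $\mathcal E_{(z)}$ be obtained by placing independent copies of
$\mathcal D$ at the atoms of a Poisson process of intensity
$C_{\max}z\sqrt2e^{-\sqrt2x}\dd x$. With $E$ the expectation for $z$ fixed, the exponential formula
for Poisson processes gives $E[e^{-\mathcal E_{(z)}(f)}]=e^{-C(f)z}$, where
\begin{equation}\label{eqn: C}
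C(f)\equiv C_{\max}\int_\R\Big(1-E\big[e^{-\mathcal D(f(x+\cdot))}\big]\Big)\sqrt2e^{-\sqrt2x}\,\dd x .
\end{equation}
This is finite for $f\in\mathcal C_c^+(\R)$, since the integrand vanishes to the left of the support
of $f$. We give a new proof of the following theorem of Arguin, Bovier, and Kistler
\cite{abk_ergodic2}.

\begin{thm}[Ergodic theorem for the extremal process]\label{thm: ergodic}
Almost surely, $\mathcal E_t$ converges weakly under time-average to the Poisson cluster process
$\mathcal E_{(Z)}$. That is, there is an event $\Omega_0$ with $\PP(\Omega_0)=1$ such that, for all
$\omega\in\Omega_0$ and all $f\in\mathcal C_c^+(\R)$,
\begin{equation}\label{eqn: ergodic}
\lim_{T\to\infty}\big\langle e^{-\mathcal E_t(f)}\big\rangle_T(\omega)=e^{-C(f)Z(\omega)} .
\end{equation}
\end{thm}

The counterpart in which one averages over $\omega$ at a fixed time is due to Arguin, Bovier, and
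Kistler \cite{abk_extremal} and, independently, to A\"\i d\'ekon, Berestycki, Brunet, and Shi
\cite{abbs}. We use it in the form given in \cite{abk_extremal}.

\begin{thm}[\cite{abk_extremal}]\label{thm: extremal}
For every $f\in\mathcal C_c^+(\R)$,
$\displaystyle\lim_{t\to\infty}\E\big[e^{-\mathcal E_t(f)}\big]=\E\big[e^{-C(f)Z}\big]$.
\end{thm}

What we prove is that a limit of this form always carries over to time-averages.

\begin{thm}\label{thm: transfer}
Let $f:\R\to[0,\infty]$ be measurable and vanish on $(-\infty,-L)$ for some $L\ge0$. Let
$\lambda\in[0,\infty)$. If $\E[e^{-\mathcal E_t(f)}]\to\E[e^{-\lambda Z}]$ as $t\to\infty$, then
\[
\lim_{T\to\infty}\big\langle e^{-\mathcal E_t(f)}\big\rangle_T=e^{-\lambda Z}\qquad\PP\text{-a.s.}
\]
\end{thm}

Besides \eqref{eqn: martingales}, the proof of Theorem \ref{thm: transfer} needs only the classical
formulas for the first two moments of a sum over particles. By \eqref{eqn: max}, the choice
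$f=\infty\cdot\1_{(x,\infty)}$ also yields the ergodic theorem for the maximum, which was conjectured
in \cite{lalley_sellke} and established in \cite{abk_ergodic}.

The proofs in \cite{abk_ergodic,abk_ergodic2} condition on an \emph{early} time $R_T=o(\sqrt T)$. The
conditional expectation is computed from Bramson's sharp tail estimates for the KPP equation. The
remainder is shown to decorrelate by localizing the paths of extremal particles and, in
\cite{abk_ergodic2}, by bounding the branching time of particles that are extremal at two different
times. Flath \cite{flath} gave a shorter proof for the maximum of binary BBM, based on the van den
Berg--Kesten--Reimer inequality, and addressed a gap in the localization argument of
\cite{abk_ergodic}. That proof keeps the early conditioning, the sharp tail estimate, the
localization, and the two-time genealogy. Here we condition on a \emph{late} time, and we never
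compute the constant in the conditional expectation. The first change removes the localization and
the genealogy, and the second removes the tail estimate.

The tools themselves are known. Subtracting a conditional expectation to create orthogonality is a
classical way to prove a strong law, see e.g.\ Breiman \cite{breiman}. For the derivative martingale
with a barrier and its link to the Bessel process, see Kyprianou \cite{kyprianou}, and for first
moment bounds with a barrier, see Roberts \cite{roberts}. Lemma \ref{lem: variance} below is a
quantitative form of the convergence of the critical Gibbs measure, due to Madaule \cite{madaule}.
Related moment arguments appear in A\"\i d\'ekon and Shi \cite{aidekon_shi} and in Maillard and
Zeitouni \cite[Appendix B]{maillard_zeitouni}, and much finer results in Maillard and Pain
\cite{maillard_pain}. We prove the lemma in full.

\section{Outline of the Proof}\label{sect: outline}

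Theorem \ref{thm: ergodic} follows from Theorems \ref{thm: extremal} and \ref{thm: transfer} by
approximation (Section \ref{sect: approx}). For the proof of Theorem \ref{thm: transfer}, fix $f$ and
$L$ as in its statement and put $X_t\equiv e^{-\mathcal E_t(f)}$.

Fix also $a\ge1$, and discard the particles that touch the line $t\mapsto a+\sqrt2t$. Precisely, let
\[
y_v(s)\equiv a+\sqrt2s-x_v(s),\qquad
\Sigma^+(t)\equiv\{v\in\Sigma(t):y_v(s)>0\text{ for all }s\le t\}.
\]
With $h(y)\equiv ye^{-\sqrt2y}$, the truncated versions of $X_t$ and $Z(t)$ are
\[
X_t^+\equiv\exp\Big(-\sum_{v\in\Sigma^+(t)}f\big(x_v(t)-m(t)\big)\Big),\qquad
Z^+(t)\equiv\sum_{v\in\Sigma^+(t)}h\big(y_v(t)\big).
\]
The notation $\lesssim$ hides a constant that depends only on $a$, $L$, and $K$.

Let $s_t\equiv t-t^{7/8}$ and $t_0\equiv2^8$, so that $s_t\ge t/2$ for $t\ge t_0$. For such $t$, and
for a number $c_t$ to be chosen, we decompose
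\begin{equation}\label{eqn: decomp}
X_t^+=e^{-c_tZ^+(s_t)}+U_t+V_t,
\end{equation}
where
\[
U_t\equiv X_t^+-\E[X_t^+\mid\F_{s_t}],\qquad
V_t\equiv\E[X_t^+\mid\F_{s_t}]-e^{-c_tZ^+(s_t)} .
\]
For $t<t_0$ we set $c_t=U_t=V_t=0$. The only estimate specific to BBM is the following.

\begin{prop}\label{prop: conditional}
There is a deterministic measurable function $t\mapsto c_t\in[0,\infty)$ such that
$\E|V_t|\lesssim t^{-1/20}$ for all $t\ge t_0$.
\end{prop}

It is proved in Sections \ref{sect: variance} and \ref{sect: conditional}. The variables $U_t$ are
orthogonal at distant times by construction, so $U_t$ and $V_t$ both vanish under time-average
(Section \ref{sect: LLN}). Finally, in Section \ref{sect: limit}, we take expectations in
\eqref{eqn: decomp} to determine $c_t$, and let $a\to\infty$.

The exponent $7/8$ is a compromise. With a lag $t^{1-\delta}$, the two errors are bounded by
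multiples of $t^{-\delta/2}$ and $t^{3\delta/2-1/4}\log t$, and any $0<\delta<1/6$ would do.

\section{Proofs}

\subsection{Reduction to a single test function}\label{sect: approx}

\begin{proof}[Proof of Theorem \ref{thm: ergodic}, given Theorem \ref{thm: transfer}]
Let $\mathcal A$ be the countable set of piecewise linear functions in $\mathcal C_c^+(\R)$ whose
graphs have finitely many vertices, all rational. By Theorems \ref{thm: extremal} and
\ref{thm: transfer}, there is an event $\Omega_0$ of probability one on which $Z<\infty$ and
\eqref{eqn: ergodic} holds for all functions in $\mathcal A$.

Given $f\in\mathcal C_c^+(\R)$, choose $f_k^-\le f\le f_k^+$ with $f_k^\pm\in\mathcal A$ supported in
a common compact set and converging uniformly to $f$. On $\Omega_0$, by monotonicity, all limit points
of $\langle e^{-\mathcal E_t(f)}\rangle_T$ lie between $e^{-C(f_k^+)Z}$ and $e^{-C(f_k^-)Z}$. Since
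$\mathcal D$ is locally finite, dominated convergence in \eqref{eqn: C} gives $C(f_k^\pm)\to C(f)$.
\end{proof}

\subsection{A second moment estimate}\label{sect: variance}

The positions $y_v$ form a BBM with drift $\sqrt2$ started at $a$. We write $\E_y$ for the
expectation when it is started at $y>0$ instead, so that $\E=\E_a$. For a measurable function $g$ on
$(0,\infty)$, define
\[
S_t(g)\equiv\sum_{v\in\Sigma^+(t)}h\big(y_v(t)\big)\,g\big(y_v(t)\big),\qquad
Q_tg(y)\equiv\EB\big[g(|ye_1+B_t|)\big],
\]
where $B$ is a standard Brownian motion in $\R^3$, with expectation $\EB$, and $e_1=(1,0,0)$. Thus
$Z^+(t)=S_t(1)$, and $(Q_t)$ is the semigroup of the three-dimensional Bessel process. The
many-to-one and many-to-two formulas, recalled in the Appendix, read
\begin{align}
\E_y[S_t(g)]&=h(y)\,Q_tg(y),\label{eqn: one}\\
\E_y[S_t(g)^2]&=h(y)\,Q_t(hg^2)(y)+Kh(y)\int_0^tQ_r\big(h\cdot(Q_{t-r}g)^2\big)(y)\,\dd r .
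\label{eqn: two}
\end{align}
Both hold for bounded $g$, and the first also holds for any $g\ge0$.

We need two properties of the Gaussian kernel. The density of $B_t$ is at most $(2\pi t)^{-3/2}$, so
\begin{equation}\label{eqn: density}
Q_tg(y)\le t^{-3/2}\int_0^\infty g(z)z^2\,\dd z\qquad\text{for }g\ge0 .
\end{equation}
For bounded $g$, differentiating this density gives
$(Q_tg)'(y)=t^{-1}\EB[g(|ye_1+B_t|)\,B_t\cdot e_1]$, whence
\begin{equation}\label{eqn: lipschitz}
|Q_tg(y)-Q_tg(y')|\le\|g\|_\infty\,t^{-1/2}\,|y-y'| .
\end{equation}

\begin{lem}\label{lem: variance}
Let $s\ge1$, let $g:(0,\infty)\to[0,A]$ be measurable, and put $c\equiv Q_sg(a)$. Then
\[
\E\Big[\big(S_s(g)-cZ^+(s)\big)^2\Big]\lesssim A^2s^{-1/2} .
\]
\end{lem}

\begin{proof}
Let $\bar g\equiv g-c$. Then $S_s(g)-cZ^+(s)=S_s(\bar g)$, $|\bar g|\le A$, and $Q_s\bar g(a)=0$. We
claim that
\begin{equation}\label{eqn: small}
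|Q_{s-r}\bar g(z)|\lesssim A(1+z)\sqrt{\frac{1+r}{s}}\qquad\text{for }0\le r\le s,\ z>0 .
\end{equation}
For $r\ge s/2$ this follows from $|\bar g|\le A$. For $r<s/2$, let $R\equiv|ae_1+B_r|$. The semigroup
property gives $\EB[Q_{s-r}\bar g(R)]=Q_s\bar g(a)=0$. Hence, by \eqref{eqn: lipschitz},
\[
|Q_{s-r}\bar g(z)|\le\EB\big|Q_{s-r}\bar g(z)-Q_{s-r}\bar g(R)\big|
\le A\sqrt{2/s}\;\big(z+a+\sqrt{3r}\big),
\]
which proves the claim.

The function $H(z)\equiv(1+z)^2h(z)$ is bounded and decays exponentially, so \eqref{eqn: density}
gives $Q_rH(a)\lesssim(1+r)^{-3/2}$ for all $r\ge0$. Inserting this and \eqref{eqn: small} into
\eqref{eqn: two}, we get
\[
\E\big[S_s(\bar g)^2\big]\lesssim A^2s^{-3/2}+\frac{A^2}{s}\int_0^s(1+r)^{-1/2}\,\dd r
\lesssim A^2s^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop: conditional}}\label{sect: conditional}

Let $t\ge t_0$, and write $s=s_t$, $\ell=t^{7/8}$, and $b=a+\frac{3}{2\sqrt2}\log t$. Since
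$x_v(t)-m(t)=b-y_v(t)$, the branching property at time $s$ gives
\begin{equation}\label{eqn: product}
\E[X_t^+\mid\F_s]=\prod_{v\in\Sigma^+(s)}\big(1-u_t(y_v(s))\big),
\end{equation}
where
\[
u_t(y)\equiv1-\E_y\Big[\exp\Big(-\sum_{v\in\Sigma^+(\ell)}f\big(b-y_v(\ell)\big)\Big)\Big]\in[0,1].
\]
We always use the version \eqref{eqn: product} of the conditional expectation, which is jointly
measurable in $(t,\omega)$.

The sum in the exponent vanishes unless some $v\in\Sigma^+(\ell)$ has $y_v(\ell)\le b+L$. The number of
such particles is $S_\ell(\1_{(0,b+L]}/h)$. By Markov's inequality, \eqref{eqn: one}, and
\eqref{eqn: density},
\[
\frac{u_t(y)}{h(y)}\le\ell^{-3/2}\int_0^{b+L}ze^{\sqrt2z}\,\dd z
\lesssim(t/\ell)^{3/2}\log t=t^{3/16}\log t .
\]
Thus $g_t\equiv u_t/h$ takes its values in $[0,A_t]$ for some $A_t\lesssim t^{3/16}\log t$. We choose
$c_t\equiv Q_sg_t(a)$.

A difference of two products of numbers in $[0,1]$ is at most the sum of the distances between
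corresponding factors, and $|1-u-e^{-u}|\le u^2$ for $u\in[0,1]$. Therefore \eqref{eqn: product}
differs from $e^{-S_s(g_t)}$ by at most
\[
\sum_{v\in\Sigma^+(s)}u_t(y_v(s))^2\le A_t^2\,S_s(h).
\]
As $x\mapsto e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, it follows that
\[
|V_t|\le A_t^2\,S_s(h)+\big|S_s(g_t)-c_tZ^+(s)\big| .
\]
We have $\E[S_s(h)]\lesssim s^{-3/2}$ by \eqref{eqn: one} and \eqref{eqn: density}. With Lemma
\ref{lem: variance} and $s\ge t/2$, this gives
\[
\E|V_t|\lesssim A_t^2\,t^{-3/2}+A_t\,t^{-1/4}\lesssim t^{-1/16}\log t\lesssim t^{-1/20}.
\]
This proves Proposition \ref{prop: conditional}. \qed

\subsection{The law of large numbers}\label{sect: LLN}

\begin{prop}\label{prop: LLN}
Almost surely, $\langle U_t+V_t\rangle_T\to0$ as $T\to\infty$.
\end{prop}

\begin{proof}
Let $t_0\le t\le t'\le T$ with $t'-t\ge T^{7/8}$. Then $t\le s_{t'}$, so $U_t$ is
$\F_{s_{t'}}$-measurable and $\E[U_tU_{t'}]=0$. Since $|U_t|\le1$, we obtain
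$\E[\langle U_t\rangle_T^2]\le2T^{-1/8}$. Together with Proposition \ref{prop: conditional}, this
shows that
\[
\E\big|\langle U_t+V_t\rangle_T\big|\lesssim T^{-1/20}\qquad\text{for }T\ge1 .
\]
The bound is summable along $T_n=n^{40}$, so the convergence holds almost surely along this sequence.
It extends to all $T$ because $|U_t+V_t|\le1$ and $T_{n+1}/T_n\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: transfer}}\label{sect: limit}

Let $G_a$ be the event that $\Sigma^+(t)=\Sigma(t)$ for all $t$. These events increase with $a$.
Outside $G_a$, the non-negative mean-one martingale $Y$ is at least $e^{\sqrt2a}$ at some time, so
Doob's inequality gives $\PP(G_a^c)\le e^{-\sqrt2a}$. On $G_a$ we have $X_t^+=X_t$ and, by
\eqref{eqn: martingales},
\[
Z^+(s_t)=e^{-\sqrt2a}\big(Z(s_t)+aY(s_t)\big)\to e^{-\sqrt2a}Z>0\qquad\text{a.s.}
\]
Put $\lambda_t^a\equiv e^{-\sqrt2a}c_t$, and define $W_t$ by
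\begin{equation}\label{eqn: final}
X_t=e^{-\lambda_t^aZ}+U_t+V_t+W_t .
\end{equation}
Then $|W_t|\le2$. On $G_a$ and for $t\ge t_0$, \eqref{eqn: decomp} gives
$W_t=e^{-c_tZ^+(s_t)}-e^{-\lambda_t^aZ}$. For $z,z'>0$ one has
$|e^{-cz}-e^{-cz'}|\le|\log(z/z')|$ uniformly in $c\ge0$, since $x\mapsto\exp(-ce^x)$ is
$1$-Lipschitz. Hence $W_t\to0$ almost surely on $G_a$, whatever the behavior of $c_t$. We now average
\eqref{eqn: final} in two ways.

First we average over $\omega$. Let $\Lambda(\theta)\equiv\E[e^{-\theta Z}]$. We have
$\E[X_t]\to\Lambda(\lambda)$ by assumption, $\E[U_t]=0$, and $\E|V_t|\to0$ by Proposition
\ref{prop: conditional}. Therefore
\[
\limsup_{t\to\infty}\big|\Lambda(\lambda_t^a)-\Lambda(\lambda)\big|\le2\,\PP(G_a^c)\le2e^{-\sqrt2a}.
\]
Since $0<Z<\infty$, the function $\Lambda$ is a homeomorphism from $[0,\infty)$ onto $(0,1]$. Thus the
deterministic quantity $\varepsilon(a)\equiv\limsup_{t\to\infty}|\lambda_t^a-\lambda|$ tends to $0$ as
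$a\to\infty$.

Next we average over $t$. By Proposition \ref{prop: LLN} and the bound
$|e^{-\lambda_t^aZ}-e^{-\lambda Z}|\le\min(1,Z|\lambda_t^a-\lambda|)$,
\[
\limsup_{T\to\infty}\big|\langle X_t\rangle_T-e^{-\lambda Z}\big|\le Z\,\varepsilon(a)
\qquad\text{a.s.\ on }G_a .
\]
The left side does not depend on $a$, and almost every $\omega$ belongs to $G_a$ for all large $a$.
Letting $a\to\infty$ along the integers proves Theorem \ref{thm: transfer}, and with it Theorem
\ref{thm: ergodic}. \qed

\appendix
\section{The moment formulas}

Formulas \eqref{eqn: one} and \eqref{eqn: two} are standard, see \cite{sawyer,harris_roberts}. We
recall how they arise in the present normalization.

The mean of a sum over $\Sigma(t)$ is $e^t$ times the mean along one Brownian path. For the paths
$y_v$, this Brownian motion has drift $\sqrt2$. Removing the drift by Girsanov's theorem produces the
weight $e^{\sqrt2(z-y)-t}$ for a path from $y$ to $z$. Let $\varphi_t$ be the centered Gaussian density
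of variance $t$. By the reflection principle,
\begin{align*}
\E_y[S_t(g)]
&=\int_0^\infty e^{\sqrt2(z-y)}h(z)g(z)\big(\varphi_t(z-y)-\varphi_t(z+y)\big)\dd z\\
&=h(y)\int_0^\infty g(z)\,\frac zy\big(\varphi_t(z-y)-\varphi_t(z+y)\big)\dd z .
\end{align*}
Integration in spherical coordinates shows that the factor multiplying $g(z)$ in the last integral is
the density of $|ye_1+B_t|$. This is \eqref{eqn: one}.

For \eqref{eqn: two}, expand $S_t(g)^2$ as a sum over ordered pairs of particles. The diagonal is
$S_t(hg^2)$, whose mean is the first term. Sort the other pairs by the time $r$ at which their lines
of descent separate. A particle of $\Sigma^+(r)$ located at $z$ branches at rate one and produces on
average $K$ ordered pairs of distinct children. The two subtrees of such a pair are independent, and
by \eqref{eqn: one} each contributes $h(z)Q_{t-r}g(z)$ in mean. The off-diagonal part thus has mean
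\[
K\int_0^t\E_y\Big[S_r\big(h\cdot(Q_{t-r}g)^2\big)\Big]\dd r,
\]
and \eqref{eqn: one} turns this into the second term. For signed bounded $g$, the same computation
with $|g|$ shows that all sums are absolutely integrable.

\end{document}
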